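\documentclass[10pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\card}[1]{| #1 |}
\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\V{{\mathcal V}}
\def\cS{{\mathcal S}}
\def\MR{{M_{\R}}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The Picard number of toric log Fano varieties]{A linear bound for the Picard number\\of toric log Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casagrande proved that a toric Fano manifold of dimension $d$ has Picard number at most $2d$. For toric log Fano pairs of pseudo-index $\iota$, Fujita proved the Mukai inequality $\rho(\iota-1)\le d$, which is empty for $\iota\le 1$. We prove that every positive lower bound on $\iota$ gives a bound on $\rho$ that is linear in $d$, provided that the boundary coefficients are bounded away from $1$ and the invariant prime divisors have bounded Cartier index. Without either proviso, $\rho$ can grow quadratically. The two known bounds, in the $\Q$-factorial case, are the first two members of our family of inequalities. In convex geometry we obtain that a smooth lattice $d$-polytope has fewer than $2e\,k!\,d$ facets within lattice distance $k$ of any interior lattice point. The proof replaces the choice of a special facet by a weighted average.
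\end{abstract}

\maketitle

\section{Introduction}

The classification of toric Fano varieties with large Picard number in \cite{Cas06,Oeb08,NO10} rests on an upper bound that is linear in the dimension. Our aim is to show that linear growth persists far beyond reflexive polytopes. The convex-geometric results are Theorems \ref{main} and \ref{smooth}, and Corollary \ref{alggeo} translates them into algebraic geometry. We begin with the notation.

\subsection{Simple polytopes}
Let $N\cong\Z^d$ and $M$ be dual lattices. We consider $d$-dimensional polytopes $P\subseteq\MR$ with rational facet normals; the vertices may be arbitrary real points. The vertex set is $\V(P)$. A facet $F$ has a primitive inner normal $v_F\in N$, and the {\em lattice distance} of $x\in P$ from $F$ is
\[h_F(x):=\pro{x}{v_F}-\min_{y\in P}\pro{y}{v_F}.\]
The {\em lattice length} of an edge $[p,q]$ is the number $\lambda>0$ for which $(q-p)/\lambda$ is a primitive vector of $M$.

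We call $P$ {\em simple} if each vertex $p$ lies on exactly $d$ facets. Their normals $v_F$ then form a basis of $N_\R$, and we write $u_p^F$ for the dual basis. We say that $P$ has {\em index at most $r$} if for each facet $F$ there is a positive integer $r_F\le r$ with $r_Fu_p^F\in M$ for all vertices $p$ of $F$. A {\em smooth lattice polytope} is a simple polytope of index $1$ with vertices in $M$.

\subsection{Reflexive polytopes}
A lattice polytope is {\em reflexive} if all its facets have lattice distance $1$ from an interior lattice point. Simple reflexive polytopes are dual to simplicial ones, so the bound in \cite{Cas06} reads as follows.

\begin{theorem}[Casagrande]\label{casa}
A simple reflexive $d$-polytope has at most $3d$ facets.
\end{theorem}

Casagrande also showed that only products of hexagons attain this bound. Nill and \O bro \cite{NO10}, extending \cite{Oeb08}, classified the case of $3d-1$ facets. Smooth polytopes with slightly fewer facets were treated in \cite{AJP14,AN16}. Recently He and Nill \cite{HN26} proved the corresponding bound on the Picard number for all reflexive polytopes. In all of these works the facets are no farther from the distinguished point than the length of a shortest edge.

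\subsection{The main theorem}
We allow the edges to be shorter than the facet distances by any fixed factor.

\begin{theorem}\label{main}
Let $P$ be a simple $d$-polytope of index at most $r$ whose edges have lattice length at least $\ell>0$. Let $x\in P$ satisfy $h_F(x)\ge\eps>0$ for all facets $F$, and let $\cS$ be a set of facets with $h_F(x)\le1$. Put $\theta:=r/\eps$, and let $t>1/\ell$ be an integer.
\begin{enumerate}
\item We have
\[\card{\cS}\ \le\ \frac{\ell}{t\ell-1}\left(1+2\,\frac{(1+\theta)^{t-1}-1}{\theta}\right)d.\]
\item Some vertex of $P$ lies on at least
\[\frac{t\ell-1}{\ell}\cdot\frac{\theta}{(1+\theta)^t-1}\,\card{\cS}\]
of the facets in $\cS$.
\end{enumerate}
\end{theorem}

If $\cS$ is nonempty, then $\theta\ge1$, and the choice $t=\lfloor1/\ell\rfloor+2$ gives
\[\card{\cS}\le2(1+\theta)^{1+1/\ell}\,d.\]
For smooth lattice polytopes the constants can be improved. For an integer $k\ge1$ put
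\[C_k:=2+(2k-1)\sum_{j=0}^{k-1}\frac{(k-1)!}{j!}.\]
Thus $C_1=3$, $C_2=8$, $C_3=27$, and always $C_k<2e\,k!$.

\begin{theorem}\label{smooth}
Let $P$ be a smooth lattice $d$-polytope, $x$ an interior lattice point of $P$, and $\cS$ a set of facets within lattice distance $k$ of $x$. Then
\[\card{\cS}\le C_k\,d,\]
and some vertex lies on at least $\card{\cS}/(3k\cdot k!)$ of the facets in $\cS$. If $P$ is reflexive, then every facet contains at least one third of the vertices of $P$.
\end{theorem}

The following examples show what the hypotheses are needed for.

\begin{prop}\label{examples}
Let $k\ge1$ and $m,n\ge2$ be integers.
\begin{enumerate}
\item If $k+1$ divides $d$, there is a smooth lattice $d$-polytope with $\bigl(2+\frac{2^k}{k+1}\bigr)d$ facets, all within lattice distance $k$ of an interior lattice point.
\item There is a smooth lattice polytope of dimension $n(m-1)$ with $nm+m^{n-1}$ facets, on which $h_F\le2n-1$ for all $F$. It has a point at lattice distance at least $2/m$ from all facets.
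\item There is a simple polytope of dimension $3m-3$ with $m^2+3m$ facets and edges of lattice length at least $1$. It has a point whose lattice distances from the facets all lie in $[2,5]$.
\end{enumerate}
\end{prop}

By (1), the constant in Theorem \ref{smooth} has to grow at least exponentially in $k$. By (2) with $n=3$, no linear bound holds for lattice points on the boundary, already for $k=5$. Dividing the polytope in (2) by $2n-1$, we get $\ell=1/(2n-1)$, $\theta=(2n-1)m/2$ and $\card{\cS}\ge m^{n-2}d/n$. For these values of $\ell$, the constant in Theorem \ref{main}(1) must therefore have order at least $\theta^{(1/\ell-3)/2}$; with $t=2n$ we obtain the order $\theta^{1/\ell-1}$. Finally, by (3) the bound on the index cannot be dropped.

\subsection{Algebro-geometric interpretation}
Let $X$ be a projective toric variety of dimension $d$ with invariant prime divisors $D_i$, and let $\Delta=\sum\delta_iD_i$ with real coefficients $0\le\delta_i<1$. We call $(X,\Delta)$ a {\em toric log Fano pair} if $-(K_X+\Delta)$ is ample. Its {\em pseudo-index} is the least degree of $-(K_X+\Delta)$ on an invariant curve.

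Suppose that $X$ is $\Q$-factorial, and let $P$ be the polytope of the divisor $\sum(1-\delta_i)D_i$. We use the following standard facts, see \cite[Chapters 4 and 6]{CLS11}. The polytope $P$ is simple and has $\rho_X+d$ facets. The origin has lattice distance $1-\delta_i$ from the $i$-th facet. The lattice length of an edge is the degree of the corresponding invariant curve. The least admissible value of $r_F$ is the Cartier index of the divisor corresponding to $F$. So our theorems take the following form.

\begin{corollary}\label{alggeo}
Let $(X,\Delta)$ be a $\Q$-factorial toric log Fano pair of dimension $d$.
\begin{enumerate}
\item Suppose that the pseudo-index is at least $\iota>0$, that all $\delta_i\le1-\eps$, and that each $D_i$ has Cartier index at most $r$. With $\theta=r/\eps$, every integer $t>1/\iota$ satisfies
\[\rho_X+d\ \le\ \frac{\iota}{t\iota-1}\left(1+2\,\frac{(1+\theta)^{t-1}-1}{\theta}\right)d.\]
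In particular, $\rho_X<2(1+r/\eps)^{1+1/\iota}\,d$.
\item If $X$ is nonsingular and $k\Delta$ is integral, then $\rho_X\le(C_k-1)\,d$.
\item If $\Delta=0$ and $rD$ is Cartier for every Weil divisor $D$, then
\[\rho_X\le\frac{2\bigl((r+1)^r-1\bigr)}{r}\,d.\]
\end{enumerate}
\end{corollary}

Here (2) is Theorem \ref{smooth} for $kP$, and (3) is (1) with $\eps=1$, $\iota=1/r$, $t=r+1$.

For $t=1$ and $t=2$ the inequality in (1) does not involve $\theta$. For $t=1$ it reads $\rho_X(\iota-1)\le d$. This is the generalized Mukai inequality of \cite{BCDD03}, which Fujita \cite{Fuj19} proved for all toric log Fano pairs. For $t=2$ and $\iota=1$ it is Casagrande's bound $\rho_X\le2d$, and the known proofs of that bound adapt to all $\iota>1/2$. The new range is $\iota\le1/2$, where we know of no earlier linear bound. The general finiteness theorem of Borisov and Borisov \cite{BB92} applies in this range, but it does not give one.

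Two questions are not settled here. We do not know whether the best constant in Theorem \ref{smooth} grows exponentially or factorially in $k$. Also, our method is toric and gives no linear bound for arbitrary Fano manifolds. For those, the preprint \cite{OAI26} proves the generalized Mukai inequality, which says nothing in pseudo-index one.

\subsection{Organization of this paper}
Section 2 contains two facts on neighboring vertices and the definition of the weights that we use. Section 3 explains the idea of the proof, which is carried out in Parts I--III (Sections 4--6). Part I proves an inequality between the weights of consecutive layers above a facet. Part II deduces Theorems \ref{main} and \ref{smooth}, and Part III constructs the examples.

\section{Preliminary results}

\begin{center}
{\em In Sections 2--4, $P$ is a simple $d$-polytope of index at most $r$ with edges of lattice length at least $\ell$, and $x\in P$ satisfies $c_F:=h_F(x)\ge\eps>0$ for all facets $F$.}
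\end{center}

\subsection{Neighboring vertices}
Let $p$ be a vertex and $F$ a facet containing it. Exactly one edge at $p$ is not contained in $F$. It has direction $u_p^F$, and we denote its other endpoint by $n(p,F)$. These $d$ points are the {\em neighbors} of $p$.

Part (3) of the next lemma goes back, for reflexive polytopes, to \cite[Section 2.3]{Deb03} and \cite[Lemma 5.5]{Nil05}.

\begin{lemma}\label{descent}
Let $q$ be a vertex and $G$ a facet of $P$.
\begin{enumerate}
\item If $q\notin G$, then there is a facet $F\ni q$ with
\[h_G(n(q,F))\le h_G(q)-\ell\qquad\text{and}\qquad\pro{u_q^F}{v_G}\le-1/r.\]
\item If $h_G(q)<\ell$, then $q\in G$.
\item At most $d$ facets $G$ satisfy $0<h_G(q)<2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $q$ does not minimize $h_G$ on $P$, there is a facet $F\ni q$ with $\pro{u_q^F}{v_G}<0$. This number lies in $\frac1{r_F}\Z$, so it is at most $-1/r$. Write $n(q,F)=q+\lambda z$ with $z\in M$ primitive and $\lambda\ge\ell$. Then $\pro{z}{v_G}$ is a negative integer, which gives the first inequality.

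(2) This follows from (1), because $h_G\ge0$ on $P$.

(3) By (1) and (2), such a facet contains a neighbor of $q$. As $P$ is simple, each neighbor of $q$ lies on exactly one facet that does not contain $q$.
\end{proof}

\subsection{Weights of vertices}

\begin{definition}
The {\em weight} of a vertex $p$ is
\[w_p:=\frac1Z\cdot\frac{|\det(v_F\,:\,F\ni p)|}{\prod_{F\ni p}c_F},\]
where $Z>0$ is chosen so that the weights add up to $1$. For a neighbor $q=n(p,F)$ we put
\[\kappa_{pq}:=w_p\,c_F\,u_p^F\ \in\MR.\]
This is a positive multiple of $q-p$.
\end{definition}

The weights are the Wachspress coordinates of $x$, see \cite{War96}. The vectors $\kappa_{pq}$ are a form of the edge weights that Lov\'asz \cite{Lov01} and Izmestiev \cite{Izm10} attach to a polytope. The next lemma is therefore known in substance. We include its short proof.

\begin{lemma}\label{cut}
We have $\kappa_{pq}=-\kappa_{qp}$ for all neighbors $p,q$. For every $U\subseteq\V(P)$,
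\begin{equation}\label{cuteq}
\sum_{p\in U}w_p\,(x-p)=\sum_{\substack{p\in U,\ q\notin U\\ p,q\text{ neighbors}}}\kappa_{pq}.
\end{equation}
In particular, for every facet $G$,
\begin{equation}\label{mean}
\sum_{p\in\V(P)}w_p\,h_G(p)=c_G.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=n(p,F)$, and let $G_1,\ldots,G_{d-1}$ be the facets containing both $p$ and $q$. Define $\omega\in M$ by $\pro{\omega}{y}=\det(v_{G_1},\ldots,v_{G_{d-1}},y)$. Then $u_p^F=\omega/\pro{\omega}{v_F}$, and hence
\[\kappa_{pq}=\pm\frac{\omega}{Z\,c_{G_1}\cdots c_{G_{d-1}}}.\]
The same formula holds for $\kappa_{qp}$. The two vectors point in opposite directions, so their sum is zero.

For $F\ni p$ we have $\pro{x-p}{v_F}=c_F$. Thus $x-p=\sum_{F\ni p}c_Fu_p^F$, that is,
\[w_p\,(x-p)=\sum_{q\text{ neighbor of }p}\kappa_{pq}.\]
When we sum over $p\in U$, the edges with both ends in $U$ cancel. This proves (\ref{cuteq}). For $U=\V(P)$ we get $x=\sum_pw_p\,p$, and (\ref{mean}) follows because $h_G$ is affine.
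\end{proof}

\section{Outline of the proof of the main theorem}

Let us say that a pair $(p,G)$, consisting of a vertex and a facet, lies in {\em layer $j$} if $j\ell\le h_G(p)<(j+1)\ell$.

In our notation, the special facet of \O bro \cite{Oeb08} is a vertex $p$ that minimizes $\sum_Gh_G(p)$. For a reflexive polytope the average distance of this vertex from the facets is at most $1$. By Lemma \ref{descent} with $\ell=1$, at most $d$ facets lie in layer $0$ and at most $d$ in layer $1$. Every other facet has distance at least $2$, and Theorem \ref{casa} follows. If the average distance is $k\ell$, this argument needs a linear bound for each of the layers $0,\ldots,k$. But following edges from $p$ bounds layer $j$ only by a quantity of order $d^j$.

We therefore fix the facet $G$ and let the vertex vary, using the weights $w_p$. By (\ref{mean}), the average distance from $G$ is $c_G$. We apply (\ref{cuteq}) to the set of vertices below a given layer. Every vertex in that layer has an edge into this set, and so the weight of the layer is bounded by a multiple of the weight below it. The factor does not depend on $d$. In this way all the relevant layers are controlled by the lowest ones.

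From now on we write, for instance, $w(h_G<a)$ for the total weight of the vertices $p$ with $h_G(p)<a$. We abbreviate $w(G):=w(h_G=0)$.

\section{Part I: The layer inequality}

\begin{prop}\label{layer}
For every facet $G$ and every real number $a>0$,
\[\frac{\eps}{r}\;w(a\le h_G<a+\ell)\ \le\sum_{\substack{p\in\V(P)\\ h_G(p)<a}}w_p\,\bigl(c_G-h_G(p)\bigr).\]
\end{prop}

\begin{proof}
Let $U$ be the set of vertices with $h_G<a$. Pairing (\ref{cuteq}) with $v_G$ gives
\begin{equation}\label{flux}
\sum_{p\in U}w_p\,\bigl(c_G-h_G(p)\bigr)=\sum_{\substack{p\in U,\ q\notin U\\ p,q\text{ neighbors}}}\pro{\kappa_{pq}}{v_G}.
\end{equation}
Every term on the right is positive, since $\kappa_{pq}$ is a positive multiple of $q-p$ and $h_G(q)\ge a>h_G(p)$.

Let $q$ be a vertex with $a\le h_G(q)<a+\ell$. Then $q\notin G$, so we may choose $F$ as in Lemma \ref{descent}(1). The neighbor $p=n(q,F)$ satisfies $h_G(p)\le h_G(q)-\ell<a$. Hence the pair $(p,q)$ occurs on the right of (\ref{flux}), and its term is
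\[\pro{\kappa_{pq}}{v_G}=-\pro{\kappa_{qp}}{v_G}=-w_q\,c_F\,\pro{u_q^F}{v_G}\ \ge\ \frac{\eps}{r}\,w_q.\]
Different vertices $q$ give different terms, and the claim follows by summing over $q$.
\end{proof}

\section{Part II: Counting facets}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
For $G\in\cS$ and $j\ge1$ put $A_j(G):=w(h_G<j\ell)$. By Lemma \ref{descent}(2) we have $A_1(G)=w(G)$. Since $c_G\le1$, Proposition \ref{layer} with $a=j\ell$ yields
\begin{equation}\label{growth}
A_{j+1}(G)\le(1+\theta)\,A_j(G).
\end{equation}
For every vertex $p$, the number $h_G(p)/\ell$ is at least the number of $j\in\{1,\ldots,t\}$ with $h_G(p)\ge j\ell$. Averaging and using (\ref{mean}), we get
\[\frac1\ell\ \ge\ \frac{c_G}{\ell}\ \ge\ \sum_{j=1}^t\bigl(1-A_j(G)\bigr),\]
and therefore
\begin{equation}\label{lower}
t-\frac1\ell\ \le\ \sum_{j=1}^tA_j(G).
\end{equation}

(1) Put $A_j:=\sum_{G\in\cS}A_j(G)$. This is the weighted average, over the vertices $p$, of the number of $G\in\cS$ with $h_G(p)<j\ell$. By Lemma \ref{descent} we have $A_1\le d$ and $A_2\le2d$. So (\ref{growth}) gives $A_j\le2(1+\theta)^{j-2}d$ for $j\ge2$. Summing (\ref{lower}) over $\cS$, we obtain
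\[\Bigl(t-\frac1\ell\Bigr)\card{\cS}\ \le\ d+2d\sum_{j=2}^t(1+\theta)^{j-2}=\left(1+2\,\frac{(1+\theta)^{t-1}-1}{\theta}\right)d.\]

(2) By (\ref{growth}) and (\ref{lower}), every $G\in\cS$ satisfies
\[t-\frac1\ell\ \le\ \frac{(1+\theta)^t-1}{\theta}\,w(G).\]
The sum $\sum_{G\in\cS}w(G)$ is the weighted average of the number of facets in $\cS$ through a vertex. Some vertex attains at least this average.
\end{proof}

\subsection{Smooth lattice polytopes}

\begin{proof}[Proof of Theorem \ref{smooth}]
The results of Sections 2 and 4 apply with $r=\ell=\eps=1$, and all distances $h_G(p)$ are integers. For $G\in\cS$ put
\[\pi_a(G):=w(h_G=a)\quad\text{for }0\le a\le k,\qquad\pi_{k+1}(G):=w(h_G\ge k+1).\]
These $k+2$ numbers add up to $1$.

\medskip
\textbf{Claim:} For $1\le a\le k+1$ we have
\begin{equation}\label{rec}
\pi_a(G)\le\sum_{b=0}^{a-1}(k-b)\,\pi_b(G).
\end{equation}

\begin{proof}[Proof of Claim]
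For $a\le k$ this follows from Proposition \ref{layer} and $c_G\le k$. For $a=k+1$ we use (\ref{mean}), which gives $\sum_pw_p(h_G(p)-k)\le0$. Hence
\[\pi_{k+1}(G)\le\sum_{h_G(p)>k}w_p\bigl(h_G(p)-k\bigr)\le\sum_{b=0}^k(k-b)\,\pi_b(G).\qedhere\]
\end{proof}

All coefficients in (\ref{rec}) are nonnegative, so we can compare with the sequences that satisfy it with equality.

First put $\nu_a:=\sum_{G\in\cS}\pi_a(G)$. By Lemma \ref{descent} we have $\nu_0\le d$ and $\nu_1\le d$. Define $\beta_0=\beta_1=1$ and $\beta_a=\sum_{b<a}(k-b)\beta_b$ for $2\le a\le k+1$. By (\ref{rec}) and induction, $\nu_a\le\beta_ad$. We have $\beta_2=2k-1$ and $\beta_{a+1}=(k+1-a)\beta_a$ for $2\le a\le k$, so
\[\beta_a=(2k-1)\,\frac{(k-1)!}{(k+1-a)!}\qquad(2\le a\le k+1).\]
Consequently
\[\card{\cS}=\sum_{a=0}^{k+1}\nu_a\le d\sum_{a=0}^{k+1}\beta_a=C_k\,d.\]

Next define $\alpha_0=1$ and $\alpha_a=\sum_{b<a}(k-b)\alpha_b$ for $1\le a\le k+1$. In the same way we get $\alpha_a=k\cdot k!/(k+1-a)!$ for $a\ge1$, and $\pi_a(G)\le\alpha_a\,w(G)$. Thus
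\[1\le\Bigl(1+k\cdot k!\sum_{j=0}^k\frac1{j!}\Bigr)w(G)\le3k\cdot k!\;w(G).\]
The last step is an equality for $k=1$, and for $k\ge2$ it follows from $(3-e)\,k\cdot k!\ge1$. Averaging as in the proof of Theorem \ref{main}(2) gives the required vertex.

Finally, let $P$ be reflexive, and take for $x$ the lattice point with $c_F=1$ for all $F$. Then all weights are equal, and the case $k=1$ shows that each facet contains at least one third of the vertices.
\end{proof}

\section{Part III: Examples}

All examples come from one family, obtained by cutting corners off a product of simplices.

\begin{proof}[Proof of Proposition \ref{examples}]
Consider the affine space of real arrays $(x_{a,i})$, with $1\le a\le n$ and $i\in\Z/m$, such that $\sum_ix_{a,i}=2$ for every $a$. Its lattice points are the integer arrays. After a translation we identify it with $\MR$, where $M$ has rank $n(m-1)$. The nonnegative arrays form a smooth lattice polytope $\Pi$, which is a product of $n$ simplices. The vertices $p_I$ of $\Pi$ are indexed by $I\in(\Z/m)^n$, where $p_I$ has the entries $2$ in the positions $(a,I_a)$. Put
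\[\Gamma:=\{I\,:\,I_1+\cdots+I_n=0\},\qquad g_I:=\sum_{a=1}^n(2-x_{a,I_a})-1,\]
and let $P_{m,n}$ be the part of $\Pi$ on which $g_I\ge0$ for all $I\in\Gamma$.

\medskip
\textbf{Claim:} $P_{m,n}$ is a smooth lattice polytope with $nm+m^{n-1}$ facets. The lattice distances from the facets are the functions $x_{a,i}$ and $g_I$ for $I\in\Gamma$.

\begin{proof}[Proof of Claim]
Two different elements $I,J\in\Gamma$ differ in at least two positions. In each such position, $(2-x_{a,I_a})+(2-x_{a,J_a})\ge2$ on $\Pi$. Hence $g_I+g_J\ge2$ on $\Pi$.

Let $p$ be a vertex of $P_{m,n}$. If no $g_I$ vanishes at $p$, then $p$ is a vertex of $\Pi$ with the same tangent cone. Suppose that $g_I(p)=0$. The entries $x_{a,i}$ with $i\ne I_a$ form a system of lattice coordinates $y_j$, and $g_I=\sum_jy_j-1$. At $p$ we have $x_{a,I_a}\ge1$ for all $a$ and $g_J\ge2$ for all $J\ne I$. So near $p$ the polytope is given by $y\ge0$ and $\sum_jy_j\ge1$. It follows that $p$ is a unit vector in these coordinates, and that the normals of the inequalities that are tight at $p$ form a lattice basis.

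Conversely, these unit vectors are vertices of $P_{m,n}$, and so are the points $p_J$ with $J\notin\Gamma$. Each $x_{a,i}$ vanishes at one of the latter, because $n\ge2$. Therefore all the listed functions have primitive linear part and define facets. They are pairwise distinct, so the facets are distinct as well.
\end{proof}

Let $b$ be the point with all entries $2/m$. Then
\[g_I(b)=2n-1-\frac{2n}{m}\ \ge\ n-1.\]

(1) For $m=2$ and $n=k+1$, the point $b$ is an interior lattice point, with distances $1$ and $k$ from the facets. The polytope has dimension $k+1$ and $2(k+1)+2^k$ facets. Take the product of $d/(k+1)$ copies.

(2) On $P_{m,n}$ we have $x_{a,i}\le2$ and $g_I\le2n-1$. The point $b$ has distance at least $2/m$ from all facets.

(3) We take $P_{m,3}$ and change the lattice. The lattice $N$ is generated by the normals $e_{a,i}$ of the facets $x_{a,i}=0$, subject to the three relations $\sum_ie_{a,i}=0$. The other facet normals are $v_I=-\sum_ae_{a,I_a}$ for $I\in\Gamma$. Let $N'\subseteq N$ be the subgroup generated by the $v_I$.

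The sum of the $m$ vectors $v_I$ with $I_a=i$ is $-m\,e_{a,i}$. So $N'$ contains all $m\,e_{a,i}$ and has finite index in $N$. The homomorphism $N\to(\Z/m)^3$ that sends $e_{a,i}$ to the $a$-th unit vector maps $N'$ into the diagonal. Hence no smaller positive multiple of $e_{a,i}$ lies in $N'$.

With respect to $N'$, the primitive facet normals are therefore $m\,e_{a,i}$ and $v_I$. The lattice distances of $b$ from the facets become $2$ and $5-6/m$, and both lie in $[2,5]$. The edge vectors belong to $M$, which is contained in the dual lattice of $N'$. So every edge still has lattice length at least $1$.
\end{proof}

\end{document}
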